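\documentclass[a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{{\rm e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal Design of a Photonic Quantum Finite Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately a quantum finite automaton with $d$ basis states can recognize the words whose length is a multiple of $m$. We prove that a single photon in a $d$-mode interferometer is exactly optimal: mixed states, open dynamics and two-sided error never increase the cut point isolation. For fixed $d$, the best isolation is asymptotic to $2\pi^2\gamma_{d-1}\,d^{-d/(d-1)}\,m^{-2/(d-1)}$, where $\gamma_{d-1}$ is Hermite's constant, and it is reached by automata built from densest lattice packings. The order $m^{-2/(d-1)}$ holds uniformly in $d$. For an error $\epsilon$ polynomially small in $m$, we show that $\Theta(\min\{m,1/\epsilon\})$ states are necessary and sufficient, which removes the logarithmic factor from the bound of Ambainis and Nahimovs.
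\end{abstract}
\maketitle

\section{Introduction}

Memory is one of the scarcest resources of a quantum device, so it is natural to ask what can be computed with a very small amount of it. \emph{Quantum finite automata} give this question a precise form \cite{MC00,AY18}. They recognize no more languages than classical automata do, but they can be far smaller. The standard witness of this saving is the unary language
\[
L_m=\{a^k \mid k \bmod m=0\},
\]
for which a deterministic automaton needs $m$ states.

Mereghetti, Palano, Cialdi, Vento, Paris and Olivares \cite{MPC20} realized, in the polarization of a photon, a quantum automaton for $L_m$ with two basis states. Its weak point is the \emph{isolation} of its cut point, that is, half the gap between the acceptance probabilities of members and nonmembers. This equals $\frac12\sin^2(\pi/m)$, so many photons must be spent on each word. A later detection scheme lowers their number but keeps the same automaton \cite{CMP21}. Automata with more states have been realized with orbital angular momentum \cite{PHYF22}.

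The trade-off between size and accuracy has been known only roughly. Ambainis and Freivalds \cite{AF98} reached bounded error with $O(\log m)$ states. Ambainis and Nahimovs \cite{AN09} reached one-sided error $\epsilon$ with $4\ln(2m)/\epsilon$ states. Both results are stated for prime $m$. In the other direction, \cite{MPC20} quotes from \cite{BMP06} the lower bound $\log m/\log(1+2/\rho)$ for unitary automata with isolation $\rho$. For automata with open dynamics, the general simulation of $d$ quantum states by $2^{O(d^2)}$ deterministic ones \cite{SY14} gives only $\Omega(\sqrt{\log m})$.

In this paper, we study the best isolation $\rho_d(m)$ of \emph{any} one-way quantum automaton for $L_m$ with $d$ basis states, allowing mixed states, quantum channels and arbitrary final measurements. We prove the following, with no primality assumption on $m$.
\begin{enumerate}
\item Every such automaton can be replaced by a single-photon interferometer with the same number of states, one-sided error and no smaller isolation (Theorem~\ref{normal}).
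\item For fixed $d$ and $m\to\infty$,
\[
\rho_d(m)\sim 2\pi^2\gamma_{d-1}\,d^{-d/(d-1)}\,m^{-2/(d-1)}
\]
(Theorem~\ref{sharp}). Thus one more state than in \cite{MPC20} raises the isolation from about $\pi^2/(2m^2)$ to about $4\pi^2/(9m)$, and three states can do no better.
\item With absolute constants, $\rho_d(m)=\Theta(m^{-2/(d-1)})$ for all $m,d\ge2$ (Theorem~\ref{uniform}). In particular, the $\Omega(\log m)$ lower bound also holds for open dynamics.
\item Error $\epsilon$ is reached with $O(B^2/\epsilon)$ states, where $B=\ln m/\ln(1/\epsilon)$ (Theorem~\ref{small}). This improves the order of the bound of \cite{AN09} whenever $\ln(1/\epsilon)/\sqrt{\ln m}\to\infty$, and it is optimal when $B$ is bounded.
\end{enumerate}

Two lines of work outside automata theory are close to ours. Siqueira and Costa \cite{SC08} bounded the size of spherical codes generated by commutative groups in terms of lattice packing density, and showed that their bound can be approached. The use of lattices for item 2 follows their idea. What we add is a bound for all dynamics and measurements, together with a matching automaton for every large prescribed period. For item 4 we use a character sum of Katz \cite{Ka89}, which Andersson \cite{An08} applied to power sums. It concerns only periods of the form $q^r-1$, and we transfer it to every period.

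The paper is organized in the following way. Section~\ref{pre} fixes the models and states the known results that we use. Section~\ref{design} proves the four theorems. Section~\ref{photonic} describes the corresponding optical device, and Section~\ref{concl} lists what remains open.

\section{Preliminaries}\label{pre}

Throughout, $m,d\ge2$ are integers, $n=d-1$, and $e(x)=\e^{2\pi ix}$. Basis states are numbered $0,\dots,n$.

\subsection{Unary quantum finite automata}

A unary \emph{general one-way quantum finite automaton} (1gqfa) with $d$ basis states is a triple $A=(\sigma,\Phi,E)$ \cite{Hi10,AY18}. Here $\sigma$ is a density matrix on $\C^d$, the map $\Phi$ is completely positive and trace preserving, and $0\le E\le I$. The word $a^k$ is accepted with probability
\[
p_A(a^k)=\Tr[E\,\Phi^k(\sigma)].
\]
The model covers probabilistic automata, as well as intermediate measurements and feedback, provided that all the memory is counted in $d$. If $\sigma$ is pure, $\Phi$ is a unitary conjugation and $E$ is a projector, we have the \emph{measure-once} automaton (1qfa) used in \cite{MPC20}.

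We say that $A$ accepts $L_m$ with isolation $\rho>0$ if, for some cut point $\lambda$,
\begin{equation}\label{iso}
p_A(a^k)\ge\lambda+\rho\ \text{ when } m\mid k,\qquad p_A(a^k)\le\lambda-\rho\ \text{ when } m\nmid k.
\end{equation}
We let $\rho_d(m)$ be the supremum of these $\rho$ over all 1gqfa's with $d$ basis states.

Given integers $s=(s_0,\dots,s_n)$ and a probability vector $w=(w_0,\dots,w_n)$, the \emph{phase automaton} $\A(s,w)$ is the 1qfa with initial state, transition and accepting projector
\[
|\psi\rangle=\sum_j\sqrt{w_j}\,|j\rangle,\qquad U=\operatorname{diag}\big(e(s_j/m)\big),\qquad P=|\psi\rangle\langle\psi|.
\]
Its acceptance probability is
\begin{equation}\label{phase}
p_{\A}(a^k)=\Big|\sum_jw_j\,e(ks_j/m)\Big|^2.
\end{equation}
Words of $L_m$ are accepted with certainty. The \emph{error} of $\A(s,w)$ is the maximum $\epsilon$ of (\ref{phase}) over $0<k<m$. If $\epsilon<1$, the automaton accepts $L_m$ with isolation $(1-\epsilon)/2$. We let $\epsilon_d(m)$ be the least error of a phase automaton with $d$ basis states. Since zero weights are allowed, it does not increase with $d$.

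The automaton of \cite{MPC20}, written in the basis of circular polarizations, is $\A(s,w)$ with $s=(0,1)$ and $w=(\frac12,\frac12)$, up to a global phase.

\subsection{Mathematical tools}

Besides textbook results, we use the following four facts.

\begin{description}
\item[(F1) Peripheral eigenvectors] \cite[Theorem 8]{WP10}. Let $\mathcal X$ be the span of the eigenvectors of a channel $\Phi$ whose eigenvalues have modulus one. There are a decomposition $\C^d=H_0\oplus\bigoplus_b(\C^{d_b}\otimes H_b)$ and density matrices $\tau_b$ on $H_b$ such that $\mathcal X$ consists of the matrices $0\oplus\bigoplus_bX_b\otimes\tau_b$. On $\mathcal X$, the channel replaces each $X_b$ by $U_bX_{\pi(b)}U_b^\dag$, where the $U_b$ are unitary and $\pi$ permutes blocks of equal size $d_b$.

\item[(F2) Hermite's constant] \cite{CS99}. For each positive definite quadratic form $Q$ on $\R^n$, each lattice of covolume $\Delta$ contains some $x\ne0$ with
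\[
Q(x)\le\gamma_n(\Delta^2\det Q)^{1/n}.
\]
Here $\gamma_n$ is the least constant with this property, and equality is attained by the densest lattice sphere packings.

\item[(F3) van der Corput's estimate] \cite[Theorems 5.9, 5.11, 5.13]{Ti86}. Let $r\ge2$ and $K=2^{r-1}$. If $f$ is real and smooth on an interval of length $\ell\ge1$, and $|f^{(r)}|\asymp\theta$ there, then the sum of $e(f(x))$ over the integers of the interval is
\[
O\big(\ell\,\theta^{1/(2K-2)}+\ell^{1-2/K}\theta^{-1/(2K-2)}\big).
\]

\item[(F4) Katz's estimate] \cite{Ka89}; see also \cite[Lemma 1]{An08}. Let $q$ be a prime power, $r\ge2$ and $N=q^r-1$. Let $\omega$ generate the multiplicative group of ${\bf F}_{q^r}$, and let $b_1,\dots,b_q$ be the logarithms to base $\omega$ of the elements of $\omega+{\bf F}_q$. Then $|\sum_ie(kb_i/N)|\le(r-1)\sqrt q$ whenever $N\nmid k$.
\end{description}

\section{Theoretical design of optimal quantum finite automata}\label{design}

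\subsection{Phase automata are optimal}

We first remove the irreversible and the nonperiodic parts of the dynamics.

\begin{lemma}\label{periodic}
If a 1gqfa with $d$ basis states accepts $L_m$ with isolation $\rho$, then so does one with $d$ basis states whose channel is conjugation by $U=\operatorname{diag}(e(s_j/m))$, for some integers $s_j$.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ be a limit point of the averages $J^{-1}\sum_{j<J}\Phi^{jm}(\sigma)$ as $J\to\infty$. It is a density matrix fixed by $\Phi^m$. Moreover, $\Tr[E\,\Phi^k(\bar\sigma)]$ is a limit of averages of the numbers $p_A(a^{k+jm})$, so it satisfies (\ref{iso}).

Being fixed by $\Phi^m$, the matrix $\bar\sigma$ is a sum of eigenvectors of $\Phi$ whose eigenvalues are $m$-th roots of unity. Hence it lies in the space $\mathcal X$ of (F1). For a matrix $X$ on $\bigoplus_b\C^{d_b}$ with diagonal blocks $X_b$, put $\iota(X)=0\oplus\bigoplus_bX_b\otimes\tau_b$. This map is positive, trace preserving, and injective on block diagonal matrices. By (F1), there are a block diagonal density matrix $X$ and a unitary $V$, which permutes the blocks, such that
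\[
\Phi^k(\bar\sigma)=\iota(V^kXV^{-k})\qquad(k\ge0).
\]
The adjoint $\iota^*$ is positive and unital, so $0\le\iota^*(E)\le I$. Thus $X$, $V$ and $\iota^*(E)$ define a unitary automaton that satisfies (\ref{iso}) and has $\sum_bd_b\le d$ states.

By injectivity, $X$ commutes with $V^m$. Choosing an $m$-th root of each distinct eigenvalue of $V^m$ gives a unitary $Z$ that is a function of $V^m$ and satisfies $Z^m=V^m$. It commutes with both $V$ and $X$. Therefore $U=VZ^{-1}$ satisfies $U^m=I$ and $U^kXU^{-k}=V^kXV^{-k}$. It remains to diagonalize $U$ and, if needed, to add unused states.
\end{proof}

The initial state may still be mixed, and the measurement is still arbitrary. Neither freedom helps.

\begin{theorem}\label{normal}
If a 1gqfa with $d$ basis states accepts $L_m$ with isolation $\rho$, then some phase automaton with $d$ basis states has error at most $1-2\rho$. Hence
\[
\rho_d(m)=\tfrac12\big(1-\epsilon_d(m)\big).
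\]
\end{theorem}

\begin{proof}
Let $(\sigma,U,E)$ be as in Lemma~\ref{periodic}. We keep its integers $s_j$, and write $f_k(w)$ for the right side of (\ref{phase}). Let
\[
F=\min_w\max_{0<k<m}f_k(w),
\]
attained at $w^*$. We show that $2\rho\le1-F$, so that $\A(s,w^*)$ is the required automaton.

Each $f_k$ is convex in $w$. By the minimax theorem, there is a probability vector $(\mu_k)_{0<k<m}$ such that $\sum_k\mu_kf_k(w)\ge F$ for all $w$. Equality necessarily holds at $w^*$. Since $f_k=f_{m-k}$, we may assume that $\mu_k=\mu_{m-k}$. The matrix
\[
\Gamma_{jl}=\sum_k\mu_k\,e\big(k(s_j-s_l)/m\big)
\]
is then real and positive semidefinite, with unit diagonal. So $\Gamma_{jl}=\langle v_j,v_l\rangle$ for some real unit vectors $v_0,\dots,v_n$, and
\[
\sum_k\mu_kf_k(w)=\Big|\sum_jw_jv_j\Big|^2.
\]
It follows that $\bar v=\sum_jw_j^*v_j$ is the point of the convex hull of the $v_j$ nearest to the origin, and that $|\bar v|^2=F$. In particular $\langle v_j,\bar v\rangle\ge F$ for every $j$, which gives
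\begin{equation}\label{radius}
r_j:=|v_j-\bar v|^2=1-2\langle v_j,\bar v\rangle+F\le1-F.
\end{equation}

Let $G$ be the Gram matrix of the vectors $v_j-\bar v$, and let $R=\operatorname{diag}(r_j)$. We have
\[
1-\Gamma_{jl}=\tfrac12|v_j-v_l|^2=\tfrac12(r_j+r_l)-G_{jl}.
\]
Multiplying by $\sigma_{jl}$, and writing $\circ$ for the entrywise product, we obtain
\begin{equation}\label{key}
\sigma-\sum_k\mu_kU^k\sigma U^{-k}=\tfrac12(R\sigma+\sigma R)-G\circ\sigma.
\end{equation}
Now multiply (\ref{key}) by $E$ and take the trace. By (\ref{iso}), the left side gives at least $2\rho$. By Schur's product theorem $G\circ\sigma\ge0$, so the last term gives a nonpositive contribution. Hence, by (\ref{radius}),
\[
2\rho\le\operatorname{Re}\Tr[ER\sigma]\le\|E\|\,\|R\|\le1-F.
\]
This proves $\rho_d(m)\le(1-\epsilon_d(m))/2$. The reverse inequality holds because phase automata are 1gqfa's.
\end{proof}

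\begin{example}\label{two}
Let $d=2$. The error is 1 unless $s_1-s_0$ is coprime to $m$. In the coprime case, some nonmember is accepted with probability
\[
|w_0+w_1e(1/m)|^2=1-4w_0w_1\sin^2(\pi/m)\ge\cos^2(\pi/m).
\]
Hence $\rho_2(m)=\frac12\sin^2(\pi/m)$. The automaton of \cite{MPC20} is therefore optimal among all automata with one qubit of memory.
\end{example}

\subsection{A fixed number of basis states}

Subtracting a constant from all the $s_j$ does not change (\ref{phase}). In this subsection we take $s_0=0$ and regard $s$ as a vector of $\Z^n$. Likewise, we put $x_0=0$ for $x\in\R^n$. For nonnegative weights $w_0,\dots,w_n$ of sum $W>0$, define
\[
Q_w(x)=\min_{y\in\R}\sum_jw_j(x_j-y)^2=\frac1{2W}\sum_{j,l}w_jw_l(x_j-x_l)^2.
\]
The matrix of this form has entries $w_j\delta_{jl}-w_jw_l/W$, for $1\le j,l\le n$. The formula for a rank-one update gives
\begin{equation}\label{det}
\det Q_w=w_0w_1\cdots w_n/W.
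\end{equation}
For a phase automaton, and any $x\equiv ks/m\pmod{\Z^n}$, expanding (\ref{phase}) gives
\begin{equation}\label{sine}
1-p_{\A}(a^k)=2\sum_{j,l}w_jw_l\sin^2\pi(x_j-x_l)\le4\pi^2Q_w(x).
\end{equation}
If the automaton has isolation $\rho>0$, then $ks/m\notin\Z^n$ for $0<k<m$. So the lattice $\Lambda=\Z^n+\Z\,s/m$ has covolume $1/m$, and
\begin{equation}\label{lat}
\rho\le2\pi^2Q_w(x)\qquad\text{for all }x\in\Lambda\setminus\Z^n.
\end{equation}

Thus a good automaton corresponds to a lattice without short vectors. We need to know that lattices of this special form can take any shape, for \emph{every} large $m$. Adding a superdiagonal to a scaled triangular matrix is a device from \cite{SVC11}, and the extra work below is to hit the prescribed $m$. The next lemma is an elementary substitute for the equidistribution of Hecke points \cite{COU01}.

\begin{lemma}\label{shape}
Let $T$ be a real lower triangular $n\times n$ matrix with positive diagonal and determinant 1. There is a constant $C$ with the following property. For each $\delta\in(0,1)$ and all sufficiently large $m$, there are an integer matrix $M$ and an integer column vector $s$ such that, with $t=m^{1/n}$,
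\[
s_1=1,\qquad Ms\in m\Z^n,\qquad\|M-tT\|\le C\delta t.
\]
\end{lemma}

\begin{proof}
For $n=1$ take $M=(m)$. Let $n\ge2$, and denote the rows of $M$, $T$ and the identity matrix by $M_i$, $T_i$ and $I_i$. For $i<n$, put
\[
M_{ij}=\lfloor tT_{ij}\rfloor\ \ (j\le i),\qquad M_{i,i+1}=-1,\qquad M_{ij}=0\ \ (j>i+1).
\]
The one exception is $M_{11}=x$, an integer still to be chosen in the interval $J=[tT_{11},\,t(T_{11}+\delta)]$. These rows are within $O(\delta t)$ of the rows $tT_i$. Define $s_1=1$ and $s_{i+1}=\sum_{j\le i}M_{ij}s_j$, so that $M_is=0$ for $i<n$. The last row will be
\begin{equation}\label{last}
M_n=mI_1-\sum_{i<n}g_iM_i
\end{equation}
with integers $g_i$, which ensures $M_ns=m$. We must choose $x$ and the $g_i$ so that $M_n$ is close to $tT_n$.

Put $u_{n-1}=1$ and $u_{j-1}=\sum_{i=j}^{n-1}u_iM_{ij}$ for $j=n-1,\dots,1$. Comparing columns shows that
\begin{equation}\label{rows}
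\sum_{i=1}^{n-1}u_iM_i=u_0I_1-I_n.
\end{equation}
The numbers $u_1,\dots,u_{n-1}$ do not depend on $x$, and downward induction gives
\[
u_j\sim t^{\,n-1-j}\prod_{i=j+1}^{n-1}T_{ii}\qquad(1\le j\le n-1).
\]
Also $u_0=u_1(x+\xi)$, where $\xi=\sum_{i=2}^{n-1}u_iM_{i1}/u_1$ is bounded and independent of $x$. Since $\det T=1$, it follows that $m/u_0=tT_{nn}+O(\delta t)$. Moreover,
\[
\frac{mu_i}{u_0}=\frac{y_i}{x+\xi},\qquad\text{where }y_i=\frac{mu_i}{u_1}\asymp t^{\,n+1-i}.
\]

We claim that, as $m\to\infty$, the vectors $(y_1,\dots,y_{n-1})/(x+\xi)$ with $x\in J\cap\Z$ become equidistributed modulo $\Z^{n-1}$. Fix a nonzero $h\in\Z^{n-1}$. The $y_i$ have distinct orders of growth, so $|\sum_ih_iy_i|\asymp t^r$ for some $2\le r\le n$. The function $f(x)=\sum_ih_iy_i/(x+\xi)$ then satisfies $|f^{(r)}|\asymp1/t$ on $J$. Since $2/K>1/(2K-2)$ for $K\ge2$, fact (F3) gives $\sum_xe(f(x))=o(t)$. Weyl's criterion proves the claim.

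Write $T_n=\sum_{i<n}\alpha_iT_i+T_{nn}I_n$, which is possible because $T$ is triangular and invertible. By the claim, for large $m$ we can choose $x\in J\cap\Z$ and integers $g_i$ such that $|mu_i/u_0-g_i-\alpha_i|\le\delta$ for all $i<n$. Then (\ref{last}) and (\ref{rows}) give
\[
M_n=\sum_{i<n}\Big(\frac{mu_i}{u_0}-g_i\Big)M_i+\frac m{u_0}I_n=tT_n+O(\delta t).
\]
The constants in the terms $O(\delta t)$ depend only on $T$.
\end{proof}

\begin{theorem}\label{sharp}
Let $K_d=2\pi^2\gamma_{d-1}\,d^{-d/(d-1)}$. For all $m,d\ge2$,
\begin{equation}\label{upper}
\frac{\rho_d(m)}{1+d\,\rho_d(m)/\pi^2}\le K_d\,m^{-2/(d-1)}.
\end{equation}
For each fixed $d$,
\[
\lim_{m\to\infty}m^{2/(d-1)}\rho_d(m)=K_d,
\]
and the limit is attained by phase automata with uniform weights.
\end{theorem}

\begin{proof}
\emph{Upper bound.} By Theorem~\ref{normal}, some phase automaton $\A(s,w)$ has isolation $\rho=\rho_d(m)$. Inequality (\ref{lat}) says nothing about the points of $\Z^n$, so we increase the weights to $w_j'=w_j+\rho/\pi^2$. Their sum is $W=1+d\rho/\pi^2$.

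A nonzero $x\in\Z^n$ has a coordinate with $|x_j-x_0|\ge1$, whence $Q_{w'}(x)\ge\rho/(2\pi^2)$. The same bound holds on $\Lambda\setminus\Z^n$, by (\ref{lat}) and $Q_{w'}\ge Q_w$. By (\ref{det}) and the inequality of arithmetic and geometric means, $\det Q_{w'}\le W^nd^{-d}$. Applying (F2) to $\Lambda$, we get
\[
\frac{\rho}{2\pi^2}\le\gamma_nW\,d^{-d/n}m^{-2/n},
\]
which is (\ref{upper}). For fixed $d$ this forces $\rho\to0$, so the upper limit of $m^{2/n}\rho_d(m)$ is at most $K_d$.

\emph{Lower bound.} Let $w$ be uniform and $Q=Q_w$, so that $\det Q=d^{-d}$. By (F2), there is a positive definite form $H$ with the same determinant whose minimum on $\Z^n\setminus\{0\}$ is $\gamma_nd^{-d/n}$. Write $Q(x)=|Rx|^2$ and $H(z)=|Sz|^2$, with $R$ and $S$ lower triangular and with positive diagonals. Then $T=S^{-1}R$ satisfies the hypotheses of Lemma~\ref{shape}, and $H(Tx)=Q(x)$. Fix a small $\delta>0$ and take $M$ and $s$ from that lemma.

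For $0<k<m$, choose $x\equiv ks/m\pmod{\Z^n}$ with all $|x_j|\le\frac12$. We have $x\ne0$ because $s_1=1$, and $Mx\in\Z^n$ because $Ms\in m\Z^n$. The bound on $M-tT$ gives
\[
H(Mx)=(1+O(\delta))\,t^2Q(x).
\]
In particular $Mx\ne0$, and so
\[
Q(x)\ge(1-O(\delta))\,\gamma_nd^{-d/n}m^{-2/n}.
\]
If all $|x_j|<\delta$, the identity in (\ref{sine}) gives
\[
1-p_{\A}(a^k)\ge(1-O(\delta^2))\,4\pi^2Q(x)\ge(1-O(\delta))\,2K_d\,m^{-2/n}.
\]
Otherwise it gives $1-p_{\A}(a^k)\ge4d^{-2}\sin^2(\pi\delta)$, which exceeds this bound for large $m$. Hence $\A(s,w)$ has isolation at least $(1-O(\delta))K_d\,m^{-2/n}$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{example}
The known values of Hermite's constant \cite{CS99,CK09} give, among others, the following optimal isolations.
\begin{center}
\begin{tabular}{cccc}
\hline
$d$ & lattice & $\gamma_{d-1}$ & $\rho_d(m)$ as $m\to\infty$\\
\hline
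2 & $\Z$ & $1$ & $(\pi^2/2)\,m^{-2}$\\
3 & hexagonal & $2/\sqrt3$ & $(4\pi^2/9)\,m^{-1}$\\
4 & face-centered cubic & $2^{1/3}$ & $2^{-4/3}\pi^2\,m^{-2/3}$\\
9 & $E_8$ & $2$ & $4\pi^2\,9^{-9/8}\,m^{-1/4}$\\
25 & Leech & $4$ & $8\pi^2\,25^{-25/24}\,m^{-1/12}$\\
\hline
\end{tabular}
\end{center}
In general, finding the asymptotic isolation for $d$ states is equivalent to finding the density of the best lattice packing in dimension $d-1$.
\end{example}

\subsection{A growing number of basis states}

The order found in Theorem~\ref{sharp} remains correct when $d$ grows with $m$.

\begin{theorem}\label{uniform}
There is an absolute constant $c>0$ such that, for all $m,d\ge2$,
\[
c\,m^{-2/(d-1)}\le\rho_d(m)\le2\pi^2m^{-2/(d-1)}.
\]
\end{theorem}

\begin{proof}
Take an optimal phase automaton. By Minkowski's theorem, its lattice $\Lambda$ contains some $x\ne0$ with all $|x_j|\le m^{-1/n}<1$. This point is not in $\Z^n$, and $Q_w(x)\le m^{-2/n}$. So (\ref{lat}) gives the upper bound.

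For $d\le14$, the lower bound follows from Theorem~\ref{sharp} and $\rho_d(m)\ge\rho_2(m)>0$. For $d\ge15$, we use random frequencies as in \cite{AF98,AN09}. Take uniform weights, and choose $s_0,\dots,s_n$ independently and uniformly modulo $m$. Let $\|y\|$ be the distance from $y$ to $\Z$, let $\tau=m^{-1/n}/10$, and put
\[
Y_{k,l}=\sum_{j\ne l}\|k(s_j-s_l)/m\|^2\qquad(0<k<m,\ 0\le l\le n).
\]
Let $h=m/\gcd(k,m)\ge2$. The $n$ numbers $k(s_j-s_l)/m$ are independent and uniform on the multiples of $1/h$ modulo 1. For such a number $y$, the mean of $\exp(-\pi\|y\|^2/\tau^2)$ is at most
\[
\frac1h\sum_{b\in\Z}\e^{-\pi b^2/(h\tau)^2}\le\frac1h+\tau\le\max\Big\{\frac5{4h},\,5\tau\Big\}.
\]
By Markov's inequality, $Y_{k,l}<n\tau^2/(10\pi)$ has probability at most $\e^{n/10}\max\{5/(4h),5\tau\}^n$. At most $h$ values of $k$ correspond to a given $h$. So the probability that this happens for some pair $(k,l)$ is at most
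\[
d\,\e^{n/10}\Big[\sum_{h\ge2}h\Big(\frac5{4h}\Big)^n+m(5\tau)^n\Big]\le d\,\e^{n/10}\big[6\,(5/8)^n+2^{-n}\big]\le7d\,(0.7)^n<1.
\]
Fix $s$ for which it never happens. Since $\sin^2\pi y\ge4\|y\|^2$, the identity in (\ref{sine}) gives
\[
1-p_{\A}(a^k)\ge\frac8{d^2}\sum_lY_{k,l}\ge\frac{2\tau^2}{5\pi}\qquad(0<k<m).
\]
The isolation is therefore at least $m^{-2/n}/(500\pi)$.
\end{proof}

Consequently, the least number $d$ of basis states that gives isolation $\rho<c$ satisfies
\[
1+\frac{2\ln m}{\ln(2\pi^2/\rho)}\le d\le1+\Big\lceil\frac{2\ln m}{\ln(c/\rho)}\Big\rceil.
\]
The lower bound holds for every $\rho$ and every 1gqfa. As $\rho\to0$, it is about twice the bound quoted in \cite{MPC20}, and the upper bound shows that the factor 2 is the right one.

\subsection{Small error}

We turn to isolations close to $\frac12$. Let $D(m,\epsilon)$ be the least number of basis states of a 1gqfa that accepts $L_m$ with isolation $(1-\epsilon)/2$. This includes automata with one-sided error $\epsilon$ or two-sided error $\epsilon/2$. By Theorem~\ref{normal}, it is also the least $d$ with $\epsilon_d(m)\le\epsilon$.

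Fact (F4) gives good automata for special periods. Rounding their phases to multiples of $2\pi/m$ would change the phase accumulated over a period by a constant amount. We avoid this by splitting each amplitude between the two nearest allowed phases.

\begin{lemma}\label{transfer}
Suppose that integers $b_1,\dots,b_q$ satisfy $|q^{-1}\sum_ie(kb_i/N)|\le\beta$ whenever $N\nmid k$. Then, for every $m\ge2$,
\[
\sqrt{\epsilon_{2q}(m)}\le\beta+\frac{m^2}{3N^2}.
\]
\end{lemma}

\begin{proof}
Let $z_i=mb_i/N$, with fractional part $y_i$. Give weight $(1-y_i)/q$ to the frequency $\lfloor z_i\rfloor$ and weight $y_i/q$ to the frequency $\lfloor z_i\rfloor+1$. This defines a phase automaton with $2q$ states.

Fix $0<k<m$ and put $\alpha=k/m$. The function $\max\{0,1-|u|\}$ has Fourier transform $(\sin\pi\xi/\pi\xi)^2$. Poisson summation therefore gives, for real $z$,
\[
\sum_{b\in\Z}\max\{0,1-|b-z|\}\,e(\alpha b)=\sum_{\ell\in\Z}c_\ell\,e\big((\alpha+\ell)z\big),\qquad c_\ell=\frac{\sin^2\pi\alpha}{\pi^2(\alpha+\ell)^2}.
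\]
Taking $z=0$ shows that $\sum_\ell c_\ell=1$. Averaging over $z=z_1,\dots,z_q$ gives
\[
\sum_jw_j\,e(ks_j/m)=\sum_\ell c_\ell\cdot\frac1q\sum_ie\big((k+\ell m)b_i/N\big).
\]
The terms with $N\nmid k+\ell m$ contribute at most $\beta$ in modulus. In the remaining terms, $k+\ell m=hN$ for distinct nonzero integers $h$. They contribute at most $\sum_{h\ne0}m^2/(\pi hN)^2=m^2/(3N^2)$.
\end{proof}

\begin{theorem}\label{small}
Let $1/m\le\epsilon\le1/12$ and $B=\ln m/\ln(1/\epsilon)$. Then
\[
\frac{\lfloor B\rfloor}{4\e\,\epsilon}\le D(m,\epsilon)<\frac{4\lceil B+1/4\rceil^2}{\epsilon}.
\]
In particular, for each fixed $\kappa>0$ and all $0<\epsilon\le m^{-\kappa}$, we have $D(m,\epsilon)=\Theta(\min\{m,1/\epsilon\})$ as $m\to\infty$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $r=\lceil B+1/4\rceil\ge2$. Let $q$ be the least power of two with $q\ge r^2/\epsilon$, and let $N=q^r-1$. Then $q^{r-1/4}\ge\epsilon^{-B}=m$, so $3N^2\ge q^{2r}\ge m^2\sqrt q$. By (F4) and Lemma~\ref{transfer},
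\[
\sqrt{\epsilon_{2q}(m)}\le\frac{r-1}{\sqrt q}+\frac1{\sqrt q}\le\sqrt\epsilon.
\]
The number of states is $2q<4r^2/\epsilon$.

\emph{Lower bound.} By Theorem~\ref{normal} it suffices to consider a phase automaton with error at most $\epsilon$, to which we apply Welch's moment argument \cite{We74}. Let $r\ge1$, and let $\nu$ be the distribution modulo $m$ of a sum of $r$ independent frequencies drawn according to $w$. Its support has at most $\binom{d+r-1}{r}$ points. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{welch}
\binom{d+r-1}{r}^{-1}\le\sum_b\nu(b)^2=\frac1m\sum_{k=0}^{m-1}p_{\A}(a^k)^r\le\frac{1+(m-1)\epsilon^r}{m}.
\end{equation}
Take $r=\lfloor B\rfloor\ge1$. Then $\epsilon^r\ge1/m$, so the right side is at most $(2\epsilon)^r$. The binomial coefficient is at most $(\e(d+r)/r)^r$. Hence $d\ge r\,(1/(2\e\epsilon)-1)\ge r/(4\e\epsilon)$, because $\epsilon\le1/(4\e)$.

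For $1/m\le\epsilon\le m^{-\kappa}$ we have $1\le B\le1/\kappa$, and the last assertion follows. For $\epsilon<1/m$, use $D(m,\epsilon)\ge D(m,1/m)$ and the error-free automaton with $m$ states, $s_j=j$ and uniform weights.
\end{proof}

\begin{example}\label{difference}
For $r=1$, inequality (\ref{welch}) reads $\epsilon\ge(m-d)/(d(m-1))$. Equality holds when the weights are uniform and the $s_j$ form a difference set modulo $m$ \cite{XZG05}. By Theorem~\ref{normal}, these automata are exactly optimal among all 1gqfa's. For instance, $s=(0,1,3)$ gives $\rho_3(7)=7/18$, and the nonzero squares modulo 23 give $\rho_{11}(23)=115/242$.
\end{example}

\section{Photonic implementation of the optimal automata}\label{photonic}

A phase automaton needs only one photon and passive linear optics. The basis state $|j\rangle$ is the photon in the $j$-th of $d$ modes, and a computation has three stages.
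\begin{enumerate}
\item A chain of $d-1$ beam splitters spreads a photon entering port 0 into the state $|\psi\rangle$. For the automata of Theorem~\ref{sharp}, the splitting is balanced.
\item For each input symbol, the photon crosses one layer of phase shifters, which advances mode $j$ by $2\pi s_j/m$. The layer does not depend on the length of the word, and the modes do not interact.
\item The inverse chain recombines the modes. The word is accepted if the photon leaves from port 0.
\end{enumerate}
By Theorem~\ref{normal}, no one-way device with a $d$-dimensional memory has a larger isolation than the best interferometer of this kind.

Since the error is one-sided, confidence amplification is simple. As in \cite{CMP21}, we also monitor the rejecting ports. We accept if all of the first $N_c$ detected photons leave from port 0. With ideal phases, mode-independent loss and no dark counts, members are never rejected, and nonmembers are accepted with probability at most
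\[
p_{\rm err}=(1-2\rho)^{N_c}\le\e^{-2\rho N_c}.
\]

\begin{example}
Take $m=23$, one of the two periods tested in \cite{MPC20}. The two-state automaton has error $\cos^2(\pi/23)\approx0.9815$, and it needs $N_c=247$ to reach $p_{\rm err}\le1\%$. Three balanced modes with $s=(0,1,5)$ give
\[
p_{\A}(a^k)=\frac13+\frac29\Big(\cos\frac{2\pi k}{23}+\cos\frac{8\pi k}{23}+\cos\frac{10\pi k}{23}\Big).
\]
For $0<k<23$, this is largest at $k=5$ and $k=18$, where it is about $0.720$. So $N_c=15$ suffices. With the eleven modes of Example~\ref{difference} the error is $6/121$, and $N_c=2$ suffices. These figures come from the formulas for ideal devices, not from measurements.
\end{example}

\section{Conclusions}\label{concl}

We have shown that, for the language $L_m$, a single-photon interferometer has the best isolation among all one-way quantum automata of its size. This reduction gives the exact asymptotic isolation for every fixed number of basis states, and its order for every number of states. It also gives the optimal order of the size for polynomially small error, where the construction saves a factor $\log m$ over that of \cite{AN09}.

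Some questions remain. Our bounds do not determine the constant in front of $\log m$ for a fixed error. When $B$ is unbounded, Theorem~\ref{small} and \cite{AN09} leave $\epsilon D(m,\epsilon)$ between the orders $B$ and $\min\{B^2,\ln m\}$. A gap of the same kind occurs for arbitrary sets of nearly orthogonal vectors \cite{BDF11}. Finally, our analysis assumes exact phases, and the effect of phase noise on long words is still to be studied.

\end{document}
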